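\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\abs}[1]{\vert #1 \vert}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\innerprod}[2]{\langle #1 , #2 \rangle}
\newcommand{\angles}[1]{\langle #1 \rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fN}{\mathfrak{N}}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title[Analyticity for 2d DKG via null planes]{Spatial analyticity for the two-dimensional Dirac-Klein-Gordon equations via null planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

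\begin{abstract}
Selberg proved that a solution of the Dirac-Klein-Gordon equations in two space dimensions with initial radius of analyticity $\sigma_0$ has radius at least $\sigma_0 e^{-A\abs{t}}$ at time $t$. We give a short, self-contained proof of this theorem, with an explicit $A$. The solution is translated into the complex domain, where only the imaginary part of the meson field can change the charge. This imaginary part is dominated by a superposition of plane waves, and the effect of each plane wave is controlled by the flux of charge through null planes. No Fourier restriction norms, dyadic decompositions or dispersive estimates are needed.
\end{abstract}

\maketitle

\section{Introduction}

The Dirac-Klein-Gordon (DKG) system on $\R^{1+2}$ reads
\begin{equation}\label{DKG}
\left\{
\begin{alignedat}{2}
  (-i\partial_t - i\alpha \cdot \nabla + M\beta)\psi &= \phi\beta\psi,& \qquad \psi(0) &= \psi_0,
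  \\
  (\partial_t^2 - \Delta + m^2) \phi &= \innerprod{\beta \psi}{\psi},& \qquad (\phi,\partial_t\phi)(0) &= (\phi_0,\phi_1).
\end{alignedat}
\right.
\end{equation}
Here the spinor $\psi$ is $\C^2$-valued, the meson field $\phi$ is real-valued, $M \in \R$, $m \ge 0$, and
\[
  \alpha^{1} = \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix},
  \qquad
  \alpha^2 = \begin{pmatrix} 0 & -i \\ i & 0 \end{pmatrix},
  \qquad
  \beta = \begin{pmatrix} 1 & 0 \\ 0 & -1 \end{pmatrix}.
\]
The inner product on $\C^2$ is linear in its first argument.

Gr\"unrock and Pecher \cite[Theorems 1.1 and 1.2]{GP} showed that for every $s \ge 0$, data in $H^s \times H^{s+1/2} \times H^{s-1/2}$ give rise to a global solution which is continuous in time with values in that space. For data that extend holomorphically to a strip around $\R^2$, one may ask how fast the strip can shrink. Questions of this kind were studied by Bardos and Benachour \cite{BB} for the Euler equations and by Kato and Masuda \cite{KM} for general evolution equations. For DKG, Selberg and Tesfahun \cite{ST} obtained an algebraic lower bound in one space dimension, and Selberg \cite{S19} an exponential one in two. The purpose of this paper is to give an elementary proof of the latter result.

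We use the Gevrey spaces $G^{\sigma,s}$ of \cite{S19}, with norm
\[
  \norm{f}_{G^{\sigma,s}} = \norm{ e^{\sigma\norm{\xi}} \angles{\xi}^s \widehat f(\xi) }_{L^2_\xi},
  \qquad
  \widehat f(\xi) = \int_{\R^2} e^{-ix\cdot\xi} f(x) \, dx,
\]
where $\norm{\xi} = \abs{\xi_1} + \abs{\xi_2}$ and $\angles{\xi} = (1+\abs{\xi}^2)^{1/2}$. For $\sigma > 0$, their elements extend holomorphically to the strip $\R^2 + iY_\sigma$, where $Y_\sigma = (-\sigma,\sigma)^2$.

\begin{theorem}\label{Main}
Let $\sigma_0 > 0$ and
\[
  (\psi_0,\phi_0,\phi_1) \in G^{\sigma_0,0}(\R^2;\C^2) \times G^{\sigma_0,1/2}(\R^2;\R) \times G^{\sigma_0,-1/2}(\R^2;\R).
\]
Put $A = 700R$, where
\begin{equation}\label{R}
  R = 1 + m^2 + 2\norm{\psi_0}_{G^{\sigma_0,0}}^2 + (1+\sigma_0)\bigl( \norm{\phi_0}_{G^{\sigma_0,1/2}}^2 + \norm{\phi_1}_{G^{\sigma_0,-1/2}}^2 \bigr).
\end{equation}
Then \eqref{DKG} has a global $C^\infty$ solution, unique among solutions with $(\psi,\phi,\partial_t\phi)$ in $C(\R;H^2 \times H^2 \times H^1)$. For every $T > 0$ it satisfies
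\[
  (\psi,\phi,\partial_t \phi) \in C\bigl([-T,T];G^{\sigma(T),0} \times G^{\sigma(T),1/2} \times G^{\sigma(T),-1/2}\bigr),
  \qquad \sigma(T) = \sigma_0 e^{-AT}.
\]
\end{theorem}

By uniqueness this is the solution of \cite{GP}, so Theorem \ref{Main} contains \cite[Theorem 1]{S19}. The exponential rate is the same as there. The proof also covers $m=0$ and gives a value of $A$ that is independent of $M$. No result of \cite{GP} or \cite{S19} is used in it.

The proof in \cite{S19} works in analytic, Besov-type Fourier restriction spaces. It rests on a sharp trilinear estimate, deduced from dyadic bilinear estimates for thickened cones, and concludes with an approximate conservation law and two nested iterations. We replace this machinery by three observations.
\begin{itemize}
\item[(1)] The translate $\psi(t,x+iy)$ solves a Dirac equation with potential $\phi(t,x+iy)$. Only the imaginary part of this potential affects its charge, or the flux of its charge through a null plane.
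\item[(2)] The Radon transform writes $\im\phi(t,x+iy)$ as a superposition of one-dimensional waves. In two dimensions the inversion formula contains a Hilbert transform, which is an obstacle to pointwise estimates. For the imaginary part it is removed by the identity $\abs{\sinh b} = \cosh b - e^{-\abs{b}}$.
\item[(3)] Each of these waves is driven by the integrals of a bilinear expression $\innerprod{\beta u}{v}$ over null planes, and acts back on the spinor through integrals of the same kind. The charge and its flux control these integrals.
\end{itemize}
The outcome is a local theorem whose existence time depends on a quantity that is convex in $y$ and equals the conserved charge at $y=0$. Shrinking the strip by a fixed factor after each time step then proves Theorem \ref{Main}.

Several ingredients have precedents. The closest is the one-dimensional argument of \cite{ST}, which uses the complex translations in (1) together with an $L^2$ estimate for the product of oppositely moving components. Exploiting the conservation of charge along characteristics is classical in one dimension \cite{Chadam,Delgado}, and for a complexified iteration scheme see Gruji\'c and Kukavica \cite{GK}. Pairing plane waves with energies on null planes is the idea behind Tataru's null frame spaces \cite{Tataru}, which were adapted to Dirac equations in \cite{BH,BC}. Radon transforms of densities were used to prove bilinear estimates by Planchon and Vega \cite{PV}, and the reduction of the wave equation to one dimension is classical \cite{John}. Finally, the principle that a conserved norm yields an exponential lower bound is from \cite{S18}. As noted in \cite{S19}, it does not apply directly to DKG, since no norm of $\phi$ is conserved. We get around this by measuring only the imaginary part of $\phi$, which vanishes at $y=0$.

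Section \ref{Reform} introduces the translated system. In Section \ref{MainProof} we state the local theorem and deduce Theorem \ref{Main} from it. Section \ref{Planes} collects the facts about plane waves, Section \ref{Spacetime} contains one estimate for each of the two equations, and Section \ref{Local} combines them to prove the local theorem.

\section{Reformulation of the system}\label{Reform}

Write \eqref{DKG} as
\begin{align}
  \label{Dirac}
  (\partial_t + \alpha\cdot\nabla)\psi &= i(\phi-M)\beta\psi,
  \\
  \label{KG}
  (\partial_t^2 - \Delta + m^2)\phi &= F,
\end{align}
with $F = \innerprod{\beta\psi}{\psi}$. For $\sigma > 0$ we work in the Fr\'echet space
\[
  \cA_\sigma = \bigcap_{0 \le \rho < \sigma} G^{\rho,2}.
\]
It contains $G^{\sigma,s}$, and it embeds continuously in $G^{\rho,s}$, for all $s \in \R$ and $0 \le \rho < \sigma$.

Each $G^{\rho,2}$ is an algebra, by Young's inequality and the triangle inequality for $\norm{\xi}$. It is invariant under complex conjugation, and $e^{-t\alpha\cdot\nabla}$ acts unitarily on it. Let $I = [0,\delta]$ and take data in $\cA_\sigma$. By Duhamel's formula, the linear equation \eqref{Dirac} with a given $\phi \in C(I;\cA_\sigma)$ then has a unique solution $\psi \in C^1(I;\cA_\sigma)$. Likewise \eqref{KG} with a given $F \in C(I;\cA_\sigma)$ has a unique solution $\phi \in C^2(I;\cA_\sigma)$, which is real if $F$ and the data are.

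Let $D = \nabla/i$. For $f \in \cA_\sigma$ and $y \in Y_\sigma$ put
\[
  f^y = e^{-y \cdot D} f = f(\,\cdot + iy).
\]
The map $f \mapsto f^y$ is continuous from $\cA_\sigma$ to every $H^s$, and
\[
  (fg)^y = f^y g^y, \qquad (\overline f)^y = \overline{f^{-y}}.
\]
In particular, $F = \innerprod{\beta\psi}{\psi}$ satisfies $F^y = \innerprod{\beta\psi^y}{\psi^{-y}}$. For real $f$ we have
\begin{equation}\label{ReIm}
  \re f^y = \cosh(y \cdot D) f, \qquad \im f^y = i \sinh(y\cdot D) f.
\end{equation}
If $(\psi,\phi)$ solves \eqref{Dirac}, so does $(\psi^y,\phi^y)$. Since the Dirac matrices are hermitian, it follows that
\begin{equation}\label{Continuity}
  \partial_t \abs{\psi^y}^2 + \nabla \cdot \innerprod{\alpha\psi^y}{\psi^y} = -2 (\im\phi^y) \innerprod{\beta\psi^y}{\psi^y}.
\end{equation}
For real $\phi$ and $y=0$, this gives the conservation of the charge $\norm{\psi(t)}_{L^2}^2$.

For a unit vector $\omega$, let $\Pi(\omega) = \frac12(1 + \omega\cdot\alpha)$. The matrices $\Pi(\pm\omega)$ are complementary orthogonal projections, and $\beta\Pi(\omega) = \Pi(-\omega)\beta$. Hence, for $u,v \in \C^2$, we have $\innerprod{\beta u}{v} = \innerprod{\beta\Pi(-\omega)u}{v} + \innerprod{\beta u}{\Pi(-\omega)v}$, so that
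\begin{equation}\label{Null}
  \abs{\innerprod{\beta u}{v}} \le \abs{\Pi(-\omega)u} \, \abs{v} + \abs{u} \, \abs{\Pi(-\omega)v}.
\end{equation}
This is all that we need of the null structure of the system.

\section{Proof of the main theorem}\label{MainProof}

For $y \in Y_\sigma$ we measure the solution by
\[
  \fE_y(t) = \norm{\psi^y(t)}_{L^2}^2 + \fN_y(t)^2,
\]
where
\[
  \fN_y(t)^2 = \frac{1}{2\pi^2} \int_{\R^2} \sinh^2(y\cdot\xi) \Bigl( \angles{\xi}^2 \abs{\widehat\phi(t,\xi)}^2 + \abs{\partial_t\widehat\phi(t,\xi)}^2 \Bigr) \frac{d\xi}{\abs{\xi}}.
\]
The weights $e^{-2y\cdot\xi}$ and $\sinh^2(y\cdot\xi)$ are convex in $y$, hence so is $\fE_y(t)$. Moreover, $\fE_0(t)$ is the charge. The following result is proved in Section \ref{Local}.

\begin{theorem}\label{LWP}
Let $\sigma > 0$ and $R \ge 1+m^2$, and set $\delta = 1/(128R)$. Assume that $\psi_0,\phi_0,\phi_1 \in \cA_\sigma$, that $\phi_0$ and $\phi_1$ are real, and that $\fE_y(0) \le R$ for all $y \in Y_\sigma$. Then \eqref{DKG} has a solution with $\psi,\phi,\partial_t\phi \in C([0,\delta];\cA_\sigma)$ and
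\[
  \fE_y(t) \le 100R \qquad (y \in Y_\sigma, \; 0 \le t \le \delta).
\]
It is the only solution with $(\psi,\phi,\partial_t\phi) \in C([0,\delta];H^2 \times H^2 \times H^1)$.
\end{theorem}

\subsection{Proof of Theorem \ref{Main}}

The substitution of $(\overline\psi,\phi)(-t,-x^1,x^2)$ for $(\psi,\phi)(t,x^1,x^2)$ preserves the equations and the Gevrey norms, so it suffices to treat $t \ge 0$.

Let $R$ be given by \eqref{R}. From $\abs{\sinh b} \le \min(1,\abs{b})e^{\abs{b}}$ we get, for $y \in Y_{\sigma_0}$,
\[
  \frac{\sinh^2(y\cdot\xi)}{\abs{\xi}}
  \le \min\bigl(\abs{\xi}^{-1},\sqrt2\,\sigma_0\bigr) e^{2\sigma_0\norm{\xi}}
  \le \frac{1+\sqrt2\,\sigma_0}{\angles{\xi}} \, e^{2\sigma_0\norm{\xi}}.
\]
Thus $\fE_y(0) \le R$ for all $y \in Y_{\sigma_0}$. Also $\fE_0(0) \le R/2$.

Set $\delta = 1/(128R)$ and $\sigma_k = 200^{-k}\sigma_0$. Suppose that the solution has been constructed up to time $k\delta$, that at this time $\psi,\phi,\partial_t\phi \in \cA_{\sigma_k}$, and that $\fE_y(k\delta) \le R$ for all $y \in Y_{\sigma_k}$. We have just checked this for $k=0$. Theorem \ref{LWP} continues the solution in $\cA_{\sigma_k}$ up to time $(k+1)\delta$. By convexity and conservation of charge,
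\[
  \fE_{y/200}\bigl((k+1)\delta\bigr)
  \le \fE_0(0) + \frac{1}{200} \fE_y\bigl((k+1)\delta\bigr)
  \le \frac R2 + \frac R2
  \qquad (y \in Y_{\sigma_k}).
\]
This is the hypothesis for $k+1$. The solution is therefore global and unique, and
\[
  \psi,\phi,\partial_t\phi \in C\bigl([0,(k+1)\delta];\cA_{\sigma_k}\bigr) \qquad (k = 0,1,2,\dots).
\]
The equations then show that it is $C^\infty$.

Given $T > 0$, choose $k$ with $k\delta < T \le (k+1)\delta$. Since $A\delta = 700/128 > \ln 200$, we have $\sigma(T) < \sigma_k$. So $\cA_{\sigma_k}$ embeds continuously in $G^{\sigma(T),s}$ for every $s$, and the theorem follows. \qed

\section{Plane waves}\label{Planes}

Let $d\omega$ be the rotation invariant probability measure on the unit circle $S^1$, and let $\cH = L^2(S^1 \times \R, d\omega\,dr)$. Polar coordinates take the form
\begin{equation}\label{Polar}
  \int_{\R^2} g(\xi) \, d\xi = \pi \int_{S^1} \int_\R g(\lambda\omega) \abs{\lambda} \, d\lambda \, d\omega.
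\end{equation}
If $f \in L^2$ and $\abs{\xi}^{-1/2}\widehat f \in L^2$, the Radon transform $\cR f \in \cH$ is the function whose Fourier transform in $r$ is $\widehat f(\lambda\omega)$. By Plancherel's theorem and \eqref{Polar},
\begin{equation}\label{Isometry}
  \norm{\cR f}_\cH^2 = \frac{1}{2\pi^2} \int_{\R^2} \abs{\widehat f(\xi)}^2 \frac{d\xi}{\abs{\xi}}.
\end{equation}
Clearly $\cR\Delta = \partial_r^2\cR$, and $\cR f$ is even, meaning that $\cR f(-\omega,-r) = \cR f(\omega,r)$. If in addition $f \in L^1$, Fubini's theorem gives $\cR f(\omega,r) = \int_{x\cdot\omega=r} f \, d\ell$ almost everywhere, where $d\ell$ is arc length.

Write $S_y$ for the Fourier multiplier with symbol $\abs{\sinh(y\cdot\xi)}$. For $y \in Y_\sigma$, \eqref{Isometry} shows that $\partial_r^k \cR S_y$ is continuous from $\cA_\sigma$ to $\cH$ for every $k \ge 0$.

\begin{lemma}\label{PlaneLemma}
Let $f \in \cA_\sigma$ be real and $y \in Y_\sigma$. Then
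\begin{align}
  \label{Inversion}
  2\im f^y(x) &= \int_{S^1} \sgn(y\cdot\omega) \, (\partial_r \cR S_y f)(\omega,x\cdot\omega) \, d\omega,
  \\
  \label{Poisson}
  S_y f(x) &= \re f^y(x) - \int_\R f(x+ay) \frac{da}{\pi(1+a^2)}.
\end{align}
\end{lemma}

\begin{proof}
By \eqref{ReIm}, Fourier inversion and \eqref{Polar},
\[
  2\im f^y(x) = \frac{1}{2\pi} \int_{S^1}\int_\R e^{i\lambda x\cdot\omega} \, i\abs{\lambda} \sinh(\lambda y\cdot\omega) \widehat f(\lambda\omega) \, d\lambda \, d\omega,
\]
and the integral converges absolutely. This is \eqref{Inversion}, because
\[
  \abs{\lambda}\sinh(\lambda y\cdot\omega) = \sgn(y\cdot\omega) \, \lambda \, \abs{\sinh(\lambda y\cdot\omega)}.
\]
To get \eqref{Poisson}, use \eqref{ReIm} and put $b = y\cdot\xi$ in
\[
  \abs{\sinh b} = \cosh b - e^{-\abs{b}} = \cosh b - \int_\R e^{iab} \frac{da}{\pi(1+a^2)}. \qedhere
\]
\end{proof}

Now fix $I = [0,\delta]$. For $H \in L^1(I\times\R^2)$, consider the integrals of $\abs{H}$ over null planes,
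\[
  \cP H(\omega,r) = \int_0^\delta \int_{x\cdot\omega = r+t} \abs{H(t,x)} \, d\ell \, dt.
\]
By Fubini's theorem, for each $\omega$ and each measurable $g \ge 0$,
\begin{equation}\label{Fubini}
  \int_{I\times\R^2} g(x\cdot\omega-t) \abs{H(t,x)} \, dx \, dt = \int_\R g(r) \, \cP H(\omega,r) \, dr.
\end{equation}

\begin{definition}
Let $\phi \in C(I;\cA_\sigma)$ be real and $y \in Y_\sigma$. A nonnegative $h \in \cH$ is a \emph{majorant for $\phi$ at $y$} if, for every $t \in I$ and almost every $x$,
\[
  2\abs{\im\phi^y(t,x)} \le \int_{S^1} h(\omega,x\cdot\omega-t) \, d\omega.
\]
\end{definition}

For such an $h$, \eqref{Fubini} and the Cauchy-Schwarz inequality give
\begin{equation}\label{Pairing}
  2\int_{I\times\R^2} \abs{\im\phi^y} \, \abs{H} \, dx \, dt \le \norm{h}_\cH \norm{\cP H}_\cH.
\end{equation}

\section{Space-time estimates}\label{Spacetime}

The two lemmas of this section concern the linear equations \eqref{Dirac} and \eqref{KG} separately. The first turns majorants for $\phi$ into bounds on $\cP F^y$, and the second does the reverse.

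\subsection{The Dirac equation}

\begin{lemma}\label{DiracLemma}
Let $\phi \in C(I;\cA_\sigma)$ be real, let $\psi \in C^1(I;\cA_\sigma)$ solve \eqref{Dirac}, and put $F = \innerprod{\beta\psi}{\psi}$. Assume that for each $y \in Y_\sigma$ we have $\norm{\psi^y(0)}_{L^2}^2 \le R$ and there is a majorant $h_y$ for $\phi$ at $y$ with $8\delta\norm{h_y}_\cH^2 \le 1$. Then, for all $y \in Y_\sigma$,
\[
  \sup_{t \in I} \norm{\psi^y(t)}_{L^2}^2 \le 2R,
  \qquad
  \norm{\cP F^y}_\cH \le (8\delta)^{1/2} R.
\]
\end{lemma}

\begin{proof}
Set
\[
  q_y = R + 2\int_{I\times\R^2} \abs{\im\phi^y} \, \abs{\innerprod{\beta\psi^y}{\psi^y}} \, dx \, dt,
\]
which is finite since $\phi^y$ is bounded. Integrating \eqref{Continuity} over $[0,t] \times \R^2$ gives
\begin{equation}\label{Charge}
  \norm{\psi^y(t)}_{L^2}^2 \le q_y \qquad (t \in I).
\end{equation}
Next, integrate \eqref{Continuity} over the region $\{ t \in I, \; x\cdot\omega > r+t \}$. The divergence theorem applies because $\psi^y \in C^1(I;H^2)$. With respect to $d\ell\,dt$, the outward flux density on the null plane $x\cdot\omega = r+t$ is
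\[
  \abs{\psi^y}^2 - \innerprod{(\omega\cdot\alpha)\psi^y}{\psi^y} = 2\abs{\Pi(-\omega)\psi^y}^2.
\]
Dropping the nonnegative boundary term at $t=\delta$, we obtain
\begin{equation}\label{Flux}
  \int_0^\delta \int_{x\cdot\omega=r+t} \abs{\Pi(-\omega)\psi^y}^2 \, d\ell \, dt \le \frac{q_y}{2}
  \qquad (\omega \in S^1, \; r \in \R).
\end{equation}

Let $y,z \in Y_\sigma$. By \eqref{Null}, the Cauchy-Schwarz inequality on each null plane, and \eqref{Flux},
\[
  \cP\innerprod{\beta\psi^y}{\psi^z}
  \le \Bigl( \frac{q_y}{2} \, \cP\bigl(\abs{\psi^z}^2\bigr) \Bigr)^{1/2} + \Bigl( \frac{q_z}{2} \, \cP\bigl(\abs{\psi^y}^2\bigr) \Bigr)^{1/2}.
\]
By \eqref{Fubini} with $g=1$ and \eqref{Charge}, we have $\int \cP(\abs{\psi^z}^2)(\omega,r) \, dr \le \delta q_z$ for each $\omega$, and likewise for $y$. Therefore
\begin{equation}\label{Bilinear}
  \norm{\cP\innerprod{\beta\psi^y}{\psi^z}}_\cH \le (2\delta q_y q_z)^{1/2}.
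\end{equation}
Taking $z=y$ and using \eqref{Pairing}, we find
\[
  q_y \le R + (2\delta)^{1/2} \norm{h_y}_\cH \, q_y \le R + \frac{q_y}{2},
\]
so $q_y \le 2R$ for all $y \in Y_\sigma$. The lemma now follows from \eqref{Charge} and from \eqref{Bilinear} with $z=-y$.
\end{proof}

\subsection{The Klein-Gordon equation}

\begin{lemma}\label{KGLemma}
Assume $\delta \le 1$ and $m^2\delta \le 1/2$. Let $\phi \in C^2(I;\cA_\sigma)$ and $F \in C(I;\cA_\sigma)$ be real and satisfy \eqref{KG}. Let $y \in Y_\sigma$, and assume that $F,F^y \in C(I;L^1)$ and $\cP F, \cP F^y \in \cH$. Then there is a majorant $h$ for $\phi$ at $y$ such that
\begin{align}
  \label{hBound}
  \norm{h}_\cH &\le 3\fN_y(0) + 2\norm{\cP F^y}_\cH + 2\norm{\cP F}_\cH,
  \\
  \label{NBound}
  \fN_y(t) &\le \fN_y(0) + 2\norm{h}_\cH \qquad (t \in I).
\end{align}
\end{lemma}

\begin{proof}
Translation in $x$ merely shifts $\cP F(\omega,\cdot)$ for each $\omega$, so it preserves $\norm{\cP F}_\cH$. Hence \eqref{Poisson} and Minkowski's inequality show that $S_yF \in C(I;L^1)$ and
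\begin{equation}\label{Source}
  \norm{\cP S_y F}_\cH \le \norm{\cP F^y}_\cH + \norm{\cP F}_\cH.
\end{equation}

Put $w = \cR S_y\phi$ and $p = (\partial_t-\partial_r)w$. Applying $\cR S_y$ to \eqref{KG} gives the transport equation
\[
  (\partial_t+\partial_r) p = \cR S_y F - m^2 w
\]
in $C(I;\cH)$. Integrating it, we get for each $t \in I$ and almost every $(\omega,r)$
\begin{equation}\label{Transport}
  \abs{p(t,\omega,r+t)} \le h(\omega,r),
\end{equation}
where $h \in \cH$ is defined by
\[
  h(\omega,r) = \abs{p(0,\omega,r)} + \cP S_yF(\omega,r) + m^2\int_0^\delta \abs{w(s,\omega,r+s)} \, ds.
\]

Under the reflection $(\omega,r) \mapsto (-\omega,-r)$, the function $\partial_t w$ is even and $\partial_r w$ is odd. This has two consequences. First, $\sgn(y\cdot\omega)\,\partial_t w(t,\omega,x\cdot\omega)$ has integral zero over $S^1$, so \eqref{Inversion} becomes
\[
  2\im\phi^y(t,x) = -\int_{S^1} \sgn(y\cdot\omega) \, p(t,\omega,x\cdot\omega) \, d\omega.
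\]
By \eqref{Transport}, $h$ is thus a majorant for $\phi$ at $y$. Second, $\partial_t w$ and $\partial_r w$ are orthogonal in $\cH$, so by \eqref{Isometry},
\[
  \norm{\partial_t w}_\cH \le \norm{p}_\cH,
  \qquad
  \fN_y^2 = \norm{w}_\cH^2 + \norm{p}_\cH^2.
\]
Together with \eqref{Transport}, this yields
\[
  \norm{p(t)}_\cH \le \norm{h}_\cH,
  \qquad
  \norm{w(t)}_\cH \le \fN_y(0) + \delta\norm{h}_\cH,
\]
and \eqref{NBound} follows. Inserting the bound for $w$ in the definition of $h$ gives
\[
  \norm{h}_\cH \le \fN_y(0) + \norm{\cP S_yF}_\cH + \tfrac12\bigl( \fN_y(0) + \norm{h}_\cH \bigr).
\]
In view of \eqref{Source}, this proves \eqref{hBound}.
\end{proof}

\section{Local existence}\label{Local}

It remains to prove Theorem \ref{LWP}. Let $I = [0,\delta]$ with $\delta = 1/(128R)$, so that $\delta \le 1$ and $m^2\delta \le 1/2$. Start from $\phi^{(0)} = 0$. Given a real $\phi^{(n)} \in C(I;\cA_\sigma)$, let $\psi^{(n)}$ solve the linear equation \eqref{Dirac} with potential $\phi^{(n)}$ and data $\psi_0$. Then let $\phi^{(n+1)}$ solve \eqref{KG} with source $F^{(n)} = \innerprod{\beta\psi^{(n)}}{\psi^{(n)}}$ and data $(\phi_0,\phi_1)$. By Section \ref{Reform}, all iterates exist on $I$ with values in $\cA_\sigma$, each $\phi^{(n)}$ is real, and $(F^{(n)})^y \in C(I;L^1)$ for $y \in Y_\sigma$.

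\subsection{Uniform bounds}

We claim that for every $n$ and every $y \in Y_\sigma$ there is a majorant for $\phi^{(n)}$ at $y$ of norm at most $4R^{1/2}$. For $n=0$ take $h=0$. Assume the claim for some $n$. Since $8\delta \cdot 16R = 1$, Lemma \ref{DiracLemma} gives
\begin{equation}\label{Uniform}
  \sup_{t \in I} \norm{(\psi^{(n)})^y(t)}_{L^2}^2 \le 2R,
  \qquad
  \norm{\cP (F^{(n)})^y}_\cH \le \tfrac14 R^{1/2}
  \qquad (y \in Y_\sigma).
\end{equation}
As $\fN_y(0) \le R^{1/2}$, Lemma \ref{KGLemma} now provides a majorant for $\phi^{(n+1)}$ at $y$ of norm at most $(3+\frac12+\frac12)R^{1/2} = 4R^{1/2}$. This proves the claim, and \eqref{Uniform} holds for all $n$. By \eqref{NBound}, $\phi^{(n+1)}$ satisfies $\fN_y(t) \le 9R^{1/2}$. Hence the pair $(\psi^{(n)},\phi^{(n+1)})$ satisfies
\begin{equation}\label{Final}
  \fE_y(t) \le 2R + 81R \le 100R \qquad (y \in Y_\sigma, \; t \in I).
\end{equation}

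\subsection{Convergence and uniqueness}

Fix $0 \le \rho < \rho' < \sigma$. Below, $C$ denotes constants that may depend on everything except $n$ and $t$. Since
\[
  \angles{\xi}^2 e^{\rho\norm{\xi}} \le C e^{\rho'\norm{\xi}} = C \max_{y \in \{-\rho',\rho'\}^2} e^{-y\cdot\xi},
\]
\eqref{Uniform} shows that the sequence $\psi^{(n)}$ is bounded in $C(I;G^{\rho,2})$. By the algebra property and Duhamel's formula for \eqref{KG}, so is $\phi^{(n)}$. Put
\[
  a_n(t) = \norm{(\psi^{(n+1)}-\psi^{(n)})(t)}_{G^{\rho,2}},
  \qquad
  b_n(t) = \norm{(\phi^{(n+1)}-\phi^{(n)})(t)}_{G^{\rho,2}}.
\]
Duhamel's formula and the algebra property give
\begin{equation}\label{Differences}
  a_n(t) \le C\int_0^t \bigl(a_n(s)+b_n(s)\bigr) \, ds,
  \qquad
  b_{n+1}(t) \le C\int_0^t a_n(s) \, ds.
\end{equation}
By Gronwall's inequality, both $a_n(t)$ and $b_{n+1}(t)$ are at most $C\int_0^t b_n(s)\,ds$. Hence $a_n + b_n \le C^{n+1}/n!$ on $I$.

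Since $\rho < \sigma$ was arbitrary, $\psi^{(n)}$ and $\phi^{(n)}$ converge in $C(I;\cA_\sigma)$, and by Duhamel's formula so does $\partial_t\phi^{(n)}$. The limit solves \eqref{DKG} and inherits the bound \eqref{Final}. Finally, the difference of two solutions in $C(I;H^2 \times H^2 \times H^1)$ with the same data satisfies \eqref{Differences} with $\rho=0$ and without the indices, so it vanishes by Gronwall's inequality. This proves Theorem \ref{LWP}. \qed

\end{document}
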